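\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage, amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PF}{\mathrm{PF}}
\newcommand{\PR}{\mathbb P}
\newcommand{\ER}{\mathbb E}
\newcommand{\FC}{\mathcal F}
\newcommand{\LC}{\mathcal L}
\newcommand{\MC}{\mathcal M}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\mathsf D}
\newcommand{\TV}{\mathsf d_{\mathrm{TV}}}
\newcommand{\du}{\mathsf d_{\mathrm{unif}}}
\newcommand{\di}{\mathsf d_{\mathrm{ind}}}
\newcommand{\dm}{\mathsf d_{\mathrm{mix}}}

\begin{document}

\title{Parking functions: The threshold for independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choose a parking function with $m$ cars and $n$ spots uniformly at random, and put $\Lambda=\log\frac{n+1}{n+1-m}$. We prove that $k$ of its coordinates are asymptotically independent in total variation if and only if $k=o(n/\sqrt{1+\Lambda})$. When $m/n\to1$ we find the limit profile of this transition, and we show that no mixture of i.i.d.\ laws is asymptotically a better approximation than the product of the marginals. Only the sufficiency of the condition for $m=n$ was known before.

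We also obtain the leading term of the relative entropy, and we extend Kortchemski's threshold for approximation by uniform variables from $m=n$ to all $m\le n$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Parking functions go back to the work of Konheim and Weiss \cite{KW} on hashing. Their many connections with trees, polytopes and hyperplane arrangements are surveyed by Yan \cite{Yan}.

Let $m\le n$ cars drive in turn along a street with spots $1,\dots,n$. Car $i$ takes the first free spot at or after its preference $\pi_i\in[n]=\{1,\dots,n\}$. If every car finds a spot, then $\pi=(\pi_1,\dots,\pi_m)$ is a \emph{parking function}, and we write $\pi\in\PF(m,n)$. Throughout, $\pi$ is uniform on $\PF(m,n)$, so its coordinates are exchangeable. We ask how many coordinates must be observed before their dependence can be detected.

Let $P_k$ be the law of the first $k$ coordinates, let $\mu=P_1$, and let $U$ be the uniform law on $[n]$. With $\TV(P,Q)=\frac12\sum_x|P(x)-Q(x)|$, put
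\[
\du(k)=\TV(P_k,U^{\otimes k}),\qquad \di(k)=\TV(P_k,\mu^{\otimes k}),\qquad \dm(k)=\inf_Q\TV(P_k,Q).
\]
The infimum is over all mixtures $Q$ of i.i.d.\ laws on $[n]^k$. Thus $\dm(k)$ is the error in the finite de Finetti theorem (Diaconis and Freedman, \cite{DF}), and it is the smallest of the three distances.

Diaconis and Hicks \cite{DH} found the law of one coordinate when $m=n$. Kenyon and Yin \cite[Section 3]{KY} extended this through their shuffle theorem to all $m\le n$. They computed moments of a coordinate for $m=cn$ with $c<1$ and for $m=n$, and the covariance of two coordinates for $m=n$. These are the results we set out to strengthen. Yin \cite{Yin} gave a summation formula for several coordinates, with asymptotics for the mixed moments of a fixed number of them.

Growing $k$ has been studied for $m=n$. Bellin \cite{Bellin} showed that $\du(k)\to0$ if $k=o(\sqrt n)$. The closest work to ours is that of Kortchemski \cite{Ko}. He determined the order of $\du(k)$ for all $k$, and proved that $\du(k)\to2\Phi(\sqrt{a/\pi})-1$ when $k\sim an/\log n$, where $\Phi$ is the standard normal distribution function. That transition is caused by the bias of $\mu$ alone. On the dependence between the coordinates he proved the relative entropy bound
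\begin{equation}\label{Kbound}
\KL(P_k\,\|\,\mu^{\otimes k})\le\frac{k(k-1)}{n(n-1)}\log n\qquad(m=n),
\end{equation}
so that $\di(k)\to0$ if $k=o(n/\sqrt{\log n})$. No lower bound on $\di(k)$ is given there.

We locate the onset of dependence exactly, for every $m$. Write
\[
N=n+1,\qquad s=N-m,\qquad \Lambda=\log\frac Ns,\qquad p=\frac kN,\qquad \gamma=\frac{3-4\log2}{\pi^2}=0.0230\ldots
\]

\begin{theorem}\label{main}
Let $n\to\infty$ and $m/n\to1$, that is, $\Lambda\to\infty$. Uniformly in $1\le k\le m$,
\begin{align}
\di(k)&=2\Phi\big(p\sqrt{2\gamma\Lambda}\big)-1+o(1),\label{m1}\\
\dm(k)&=2\Phi\big(p\sqrt{2\gamma\Lambda}\big)-1+o(1),\label{m2}\\
\du(k)&=2\Phi\big(\sqrt{p\Lambda/\pi}\big)-1+o(1).\label{m3}
\end{align}
If moreover $p\to0$ and $p\Lambda\to\infty$, then
\begin{equation}\label{m4}
\KL(P_k\,\|\,\mu^{\otimes k})\sim4\gamma p^2\Lambda.
\end{equation}
\end{theorem}

\begin{corollary}\label{threshold}
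Let $n\to\infty$, with $1\le k\le m\le n$ depending on $n$ in any way. Each of $\di(k)\to0$ and $\dm(k)\to0$ is equivalent to $k=o(n/\sqrt{1+\Lambda})$, while $\du(k)\to0$ is equivalent to $k=o(n/(1+\Lambda))$.
\end{corollary}

For $m=n$, formula (\ref{m3}) is Kortchemski's profile. Formulas (\ref{m1}), (\ref{m2}) and (\ref{m4}) are new already in that case. They show that $n/\sqrt{\log n}$ is the true threshold for independence, and that for $n/\log n\ll k\ll n$ the correct constant in (\ref{Kbound}) is $4\gamma=0.092\ldots$ in place of $1$. The parameter $\Lambda$ joins the regimes $m=cn$ and $m=n$ of \cite{KY}. For instance, with $n/\log n$ spare spots the threshold is $n/\sqrt{\log\log n}$. The formulas do not change form at $n-m\asymp\sqrt n$, where the occupied blocks undergo a phase transition (Chassaing and Louchard, \cite{CL}).

The paper has two parts. Section \ref{comb} recalls the shuffle formulas (Proposition \ref{shuffle}) and derives negative correlation from them (Lemma \ref{neg}). We then show that the variance of a symmetric statistic grows almost linearly as the first coordinates are revealed (Proposition \ref{variance}). This estimate is what yields exact constants. Section \ref{random} treats one coordinate (Proposition \ref{single} and Lemma \ref{conditional}), then two (Theorem \ref{pair}), then many (Theorems \ref{entropy} and \ref{LAN}). Theorem \ref{main} and Corollary \ref{threshold} are proved in Section \ref{ensembles}. The letter $C$ and the constants in $O(\cdot)$ are absolute.

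\section{Parking functions, shuffles, and negative correlation}\label{comb}

\subsection{Known results}
We count spots from the far end of the street and set $X_i=N-\pi_i\in[n]$. This changes none of the distances, and from now on $P_k$ and $\mu$ refer to the $X_i$. Let $\FC_i=\sigma(X_1,\dots,X_i)$. The parking condition reads
\begin{equation}\label{park}
\#\{i:X_i\le t\}\le t\qquad\text{for all integers }t\ge0.
\end{equation}
It is preserved when a coordinate is increased. Recall that $|\PF(m,n)|=sN^{m-1}$ \cite[Section 2.1]{KY}. For $t\ge1$ let
\[
b(t)=\frac{e^{-t}t^{t-1}}{t!},\qquad b_s(t)=s\,b(t)\prod_{j=1}^{s-1}\Big(1-\frac jt\Big)
\]
be the Borel and Borel--Tanner weights. Then $b_s(t)=0$ for $t<s$, and
\begin{equation}\label{count}
|\PF(t-s,t-1)|=(t-s)!\,e^t\,b_s(t)\qquad(t\ge s).
\end{equation}
For $M>s$ and $0\le x<M$ put
\[
\alpha_{s,M}(t)=\frac{b(t)b_s(M-t)}{b_s(M)},\qquad\lambda_{s,M}(x)=\sum_{t=1}^x\alpha_{s,M}(t).
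\]
We abbreviate $\alpha=\alpha_{s,N}$ and $\lambda=\lambda_{s,N}$.

\begin{proposition}[adapted from Kenyon and Yin \cite{KY} and Yin \cite{Yin}]\label{shuffle}
We have $m\mu(x)=\lambda(x)$. For $m\ge2$ and $x\le y$,
\begin{equation}\label{two}
m(m-1)P_2(x,y)=\sum_{u=1}^x\sum_{t=u+1}^y\frac{b(u)b(t-u)b_s(N-t)}{b_s(N)}.
\end{equation}
\end{proposition}

\begin{proof}
Take $r\in\{1,2\}$ and fix $m-r$ coordinates satisfying (\ref{park}). Let $S(t)$ be $t$ minus the number of fixed coordinates that are at most $t$. Let $T_j$ be the least $u\ge0$ such that $S(t)\ge j$ for all $t\ge u$. A choice of the other $r$ coordinates is valid exactly when the $j$th smallest of them is at least $T_j$ for each $j\le r$.

Since $S$ increases by at most one at each step, $S(T_j-1)=j-1$ and $S(T_j)=j$ for $j\geq1$. So, after translation, the fixed coordinates form a shuffle of classical parking functions of lengths $T_j-T_{j-1}-1$, $1\le j\le r$, and an element of $\PF(m-T_r,n-T_r)$. Conversely, every such shuffle has these values of $T_j$. By (\ref{count}) the number of shuffles is
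\[
(m-r)!\,e^N\,b_s(N-T_r)\prod_{j=1}^rb(T_j-T_{j-1}).
\]
Sum over the admissible $T_j$ and divide by $m!\,e^Nb_s(N)$.
\end{proof}

Let $\rho(x)=N\mu(x)$, a nondecreasing function. There are $|\PF(m-1,n-1)|$ parking functions with $X_1=1$ and $|\PF(m-1,n)|$ with $X_1=n$. At most $|\PF(m-k,n)|$ have prescribed values of $X_1,\dots,X_k$. Hence
\begin{equation}\label{bounds}
e^{-1}\le(n/N)^{m-2}=\rho(1)\le\rho(n)=1+\frac1s,\qquad P_k(x_1,\dots,x_k)\le\Big(1+\frac ks\Big)N^{-k}.
\end{equation}
In particular $0\le\lambda_{s,M}\le2$ and $\lambda_{1,M}(M-1)=2-2/M$.

\subsection{Negative correlation}
The next lemma is a form of the Lorentzian property of Br\"and\'en and Huh \cite{BH}, which Kortchemski \cite{Ko} applied to parking functions with $m=n$. We derive it from the shuffle by Oppenheim's trickling-down argument \cite{Op}, as Anari et al.\ \cite{ALOV} did for matroids.

\begin{lemma}\label{neg}
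For $0\le i\le m-2$ and $\varphi:[n]\to\mathbb R$,
\[
-\frac{\Var(\varphi(X_{i+1})\mid\FC_i)}{m-i-1}\le\Cov\big(\varphi(X_{i+1}),\varphi(X_{i+2})\mid\FC_i\big)\le0.
\]
\end{lemma}

\begin{proof}
The lower bound says that $\sum_{j>i}\varphi(X_j)$ has nonnegative conditional variance.

For the upper bound, fix $X_1,\dots,X_i$ and let $A\varphi(x)=\ER(\varphi(X_{i+2})\mid\FC_i,X_{i+1}=x)$. This Markov operator is self-adjoint for the conditional law of $X_{i+1}$. Every state leads to $n$ in one step, so the eigenvalue $1$ is simple. We show by downward induction on $i$ that there is no other positive eigenvalue.

If $i=m-2$, the proof of Proposition \ref{shuffle} shows that the last two coordinates are uniform on $[T_1,n]^2\setminus[T_1,T_2)^2$. Thus $\langle\varphi,A\varphi\rangle$ is a difference of two squares of linear forms, and $A$ has only one positive eigenvalue. If $i<m-2$, the induction hypothesis gives
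\[
\langle\varphi,A\varphi\rangle=\ER\big(\varphi(X_{i+2})\varphi(X_{i+3})\mid\FC_i\big)\le\ER\big((A\varphi)(X_{i+1})^2\mid\FC_i\big)=\langle\varphi,A^2\varphi\rangle,
\]
so no eigenvalue lies in $(0,1)$.
\end{proof}

\subsection{Variance of symmetric statistics}
The comparison of operators in the following proof is that of Kaufman and Oppenheim \cite{KO} and Alev and Lau \cite{AL}, and (\ref{poincare}) is its standard consequence. To get (\ref{linear}) we use a second gap in the spectrum.

\begin{proposition}\label{variance}
Let $f$ be a symmetric function of $X_1,\dots,X_K$, where $K\le m$, and let $v_k=\Var(\ER(f\mid\FC_k))$. Then
\begin{equation}\label{poincare}
\Var f\le K\,\ER\Var(f\mid\FC_{K-1}).
\end{equation}
If $1\le k\le K\le m/2$, then
\begin{equation}\label{linear}
0\le v_k-kv_1\le C\,(k/K)^2\log(eK/k)\Var f.
\end{equation}
\end{proposition}

\begin{proof}
Let $V_k\subseteq L^2(P_k)$ be the space of symmetric functions, and let $D_k:V_k\to V_{k-1}$ be conditional expectation given $\FC_{k-1}$. Its adjoint averages a function over the $k$ ways to omit a variable. On $V_k$ define
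\[
\LC_k=k(I-D_k^*D_k),\qquad\MC_k=(k+1)(I-D_{k+1}D_{k+1}^*).
\]
For $g\in V_k$ we have $\langle\LC_kg,g\rangle=k\,\ER\Var(g\mid\FC_{k-1})$. Expanding $\|D_{k+1}^*g\|^2$ gives, with $\varphi=g(X_1,\dots,X_{k-1},\cdot)$,
\[
\langle\MC_kg,g\rangle=\langle\LC_kg,g\rangle-k\,\ER\Cov\big(\varphi(X_k),\varphi(X_{k+1})\mid\FC_{k-1}\big).
\]
By Lemma \ref{neg},
\[
\LC_k\le\MC_k\le\frac{m-k+1}{m-k}\LC_k\qquad(1\le k<m).
\]
Apart from the eigenvalue $k+1$, the operators $\MC_k$ and $\LC_{k+1}$ have the same eigenvalues with the same multiplicities. Also $\LC_1$ is the projection onto functions of mean zero. Induction and the min-max principle show that $0$ is a simple eigenvalue of $\LC_k$ and that all the others lie in
\begin{equation}\label{spectrum}
\Big[1,\frac m{m-k+1}\Big]\cup[2,\infty).
\end{equation}
This proves (\ref{poincare}).

Now let $K\le m/2$ and $\ER f=0$. Put $f_k=\ER(f\mid\FC_k)$ and
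\[
\ell_k=\langle\LC_kf_k,f_k\rangle=k(v_k-v_{k-1}),\qquad a_k=\frac{v_k}k,\qquad\Delta_k=a_k-a_{k-1}=\frac{\ell_k-v_k}{k(k-1)}.
\]
By (\ref{spectrum}), $\ell_k\ge v_k$. So $\Delta_k\ge0$ for $k\geq2$, which is the lower bound in (\ref{linear}).

Let $2\le k<K$ and $\delta=k/(m-k)\le k/K$. By (\ref{spectrum}), $(\LC_{k+1}-1-\delta)(\LC_{k+1}-2)\ge0$. Together with $\ell_{k+1}\ge v_{k+1}$, this gives $\|\LC_{k+1}f_{k+1}\|^2\ge3\ell_{k+1}-(2+\delta)v_{k+1}$. Since $\MC_kD_{k+1}=D_{k+1}\LC_{k+1}$,
\[
\ell_k\le\langle\MC_kf_k,f_k\rangle=\ell_{k+1}-\frac{\|\LC_{k+1}f_{k+1}\|^2}{k+1}\le\ell_{k+1}-\frac{3\ell_{k+1}-(2+\delta)v_{k+1}}{k+1}.
\]
Subtract $v_k=v_{k+1}-\ell_{k+1}/(k+1)$ and divide by $k(k-1)$. We get
\[
\Delta_k\le\Delta_{k+1}+\frac{\delta a_{k+1}}{k(k-1)}\le\Delta_{k+1}+\frac{2a_K}{Kk}.
\]
The $\Delta_i$ sum to at most $a_K$, so $\Delta_i\le2a_K/K$ for some $i\in(K/2,K]$ when $K\geq2$. Hence $\Delta_j\le Ca_KK^{-1}\log(eK/j)$ for $2\le j\le K/2$. Summing over $j\le k$ proves (\ref{linear}) for $k\le K/2$. For larger $k$ it follows from $v_k\le\Var f$.
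\end{proof}

\section{Coordinates of random parking functions}\label{random}

Until the proof of Corollary \ref{threshold} we assume that $\Lambda$ exceeds a large absolute constant. We write $\varepsilon=s/N=e^{-\Lambda}$ and $\bar x=\min(x,N-x)$.

\subsection{One coordinate}
For $0<x<M$ define
\[
d_M(x)=\frac{x(M-x)}M,\qquad z_M(x)=\frac{Mx}{M-x},\qquad\phi_M(x)=\sqrt{\frac2\pi}\,\frac{M-2x}{\sqrt{Mx(M-x)}},
\]
and let $\phi_\infty(x)=\sqrt{2/(\pi x)}$. Note that $\phi_M(M-x)=-\phi_M(x)$, that $\phi_M'=-(2\pi)^{-1/2}d_M^{-3/2}$, and that $(\log z_M)'=1/d_M$.

\begin{lemma}\label{stirling}
Let $1\le s\le M/2$ and $1\le x<M$. Then
\begin{equation}\label{alpha}
\alpha_{s,M}(x)=\frac{1+O(1/d_M(x))}{\sqrt{2\pi}\,d_M(x)^{3/2}}\,\eta,\qquad 1-\frac{s^2z_M(x)}{M^2}\le\eta\le\exp\Big(-\binom s2\frac{z_M(x)}{M^2}\Big),
\end{equation}
and
\begin{equation}\label{lambda}
\lambda_{s,M}(x)=1-\phi_M(x)+O\Big(\frac1x+\frac1{M-x}+\frac{s^2\sqrt{x/M}}{(M-x)^{3/2}}\Big).
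\end{equation}
\end{lemma}

\begin{proof}
By definition $\alpha_{s,M}(x)=\alpha_{1,M}(x)\eta$, where $\eta=\prod_{j=1}^{s-1}\big(1-\frac{jz_M(x)}{M(M-j)}\big)_+$. This gives the bounds on $\eta$. Stirling's formula $b(t)=(2\pi)^{-1/2}t^{-3/2}(1+O(1/t))$ gives the rest of (\ref{alpha}).

The weights $\alpha_{1,M}(t)$ are symmetric about $M/2$ and sum to $2-2/M$. So $\lambda_{1,M}(x)-1+1/M$ equals $-\frac12\sum_{x<t<M-x}\alpha_{1,M}(t)$ if $x<M/2$, and $\frac12\sum_{M-x\le t\le x}\alpha_{1,M}(t)$ otherwise. Comparison with the integral of $\phi_M'$ proves (\ref{lambda}) for $s=1$. For general $s$, the bounds on $\eta$ give
\[
0\le\lambda_{1,M}(x)-\lambda_{s,M}(x)\le Cs^2\sqrt M\sum_{t\le x}t^{-1/2}(M-t)^{-5/2}\le\frac{Cs^2\sqrt{x/M}}{(M-x)^{3/2}}.\qedhere
\]
\end{proof}

Put $Z=\min(N,\varepsilon^{-2})$ and $z=z_N$. We single out three intervals of $[n]$:
\[
R=\{x:\Lambda\le x\le Z/\Lambda\},\quad L=\{x:\Lambda s^2\le N-x\le N/\Lambda\},\quad F=\{x:z(x)\ge\Lambda^2\varepsilon^{-2}\}.
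\]
The last two may be empty. Let $G=R\cup L$. On $G$ we have $\varepsilon^2z\le2/\Lambda$, so $G$ is disjoint from $F$. Let $B=[n]\setminus(G\cup F)$. Then
\begin{equation}\label{scales}
\sum_{x\in G}\frac1{\bar x}=2\Lambda+O(\log\Lambda),\qquad\sum_{x\in B}\frac1{\bar x}=O(\log\Lambda).
\end{equation}
The first estimate holds because $\log Z+\max(0,\log(N/s^2))=2\Lambda$. For the second, use $x=Nz/(N+z)$ to see that for $x\in B$ the value $z(x)$ lies in $[1,2\Lambda]$, $[N/\Lambda,N\Lambda]$ or $[\varepsilon^{-2}/(2\Lambda),\Lambda^2\varepsilon^{-2}]$, and note that $1/\bar x\le(\log z)'(x)$.

Define $\omega(x)=1/x+\sqrt x/Z$ on $R$ and $\omega(x)=1/\bar x+\sqrt{\bar x}/N+s^2\bar x^{-3/2}$ on $L$. Then $\sum_G\omega^2=O(1/\Lambda)$. Lemma \ref{stirling} gives, for $x\in G$,
\begin{equation}\label{good}
\alpha(x)=\frac{1+O(1/\Lambda)}{\sqrt{2\pi}\,\bar x^{3/2}},\qquad\lambda(x)=1\mp\phi_\infty(\bar x)+O(\omega(x)),
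\end{equation}
with the minus sign on $R$ and the plus sign on $L$.

On $F$ the density is almost constant. If $F$ is nonempty, then it ends at $n$, and $s\ge2$ and $|F|\le s^2$. Since $z(t)\ge t$, (\ref{alpha}) gives $\alpha(t)\le C\exp(-\Lambda^2/8-\varepsilon^2t/8)$ on $F$. Therefore
\begin{equation}\label{flat}
\sum_{y\in F}(\rho(n)-\rho(y))\le2\sum_{t\in F}t\alpha(t)\le C\varepsilon^{-4}e^{-\Lambda^2/8}\le C\varepsilon.
\end{equation}

The next proposition extends \cite[Lemma 2.1]{Ko} to $m<n$, with a weaker error term.

\begin{proposition}\label{single}
We have $|\rho(x)-1|\le C\bar x^{-1/2}$ and $\sum_x(\rho(x)-1)^2=\frac4\pi\Lambda+O(\log\Lambda)$.
\end{proposition}

\begin{proof}
By (\ref{alpha}), $\alpha(t)\le C\bar t^{-3/2}$, so $|\rho(x)-\rho(\lfloor N/2\rfloor)|\le C\bar x^{-1/2}$. Averaging over $x$ shows that $\rho(\lfloor N/2\rfloor)=1+O(N^{-1/2})$. This proves the first claim.

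We have $\rho=\lambda+O(\varepsilon)$. Also $|G|\varepsilon^2\le2/\Lambda$, because $Z=N$ whenever $L$ is nonempty. By (\ref{scales}) and (\ref{good}), the sum over $G$ is $\frac4\pi\Lambda+O(\log\Lambda)$. The sum over $B$ is $O(\log\Lambda)$ by the first claim. The sum over $F$ is $O(1)$ by (\ref{flat}), since $\rho(n)=1+1/s$ and $|F|\le s^2$.
\end{proof}

\subsection{One coordinate given half of the others}
From now on let $K=\lfloor m/2\rfloor$, and set
\[
\rho_i(y)=N\,\PR(X_m=y\mid\FC_i),\qquad f(y)=\rho_K(y)-\rho(y).
\]
Each $f(y)$ is a symmetric function of $X_1,\dots,X_K$, and $\ER(f(y)\mid\FC_i)=\rho_i(y)-\rho(y)$ for $i\le K$.

\begin{lemma}\label{conditional}
We have $\ER f(y)^4\le C\bar y^{-2}$ and $\sum_{y\notin G}\ER f(y)^2=O(\log\Lambda)$. Consequently $\sum_y\ER f(y)^2=O(\Lambda)$ and $\sum_y\ER|f(y)|^3=O(1)$.
\end{lemma}

\begin{proof}
Let $I\subseteq[n]$ be an interval. Let $Y$ count the last $m-K$ coordinates that lie in $I$, and put $V=Y-\ER Y$ and $\xi=\mathbf 1_{\{X_m\in I\}}$. By exchangeability (\ref{poincare}) applies to these coordinates. Since $V-\xi$ does not involve $X_m$, it gives $\ER V^2\le\ER Y\le2|I|$ and
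\[
\Var(V^2)\le(m-K)\,\ER\big(V^2-(V-\xi)^2\big)^2=\ER\big(Y(2V-1)^2\big)\le C\big(\ER|V|^3+|I|^2\big).
\]
As $\ER|V|^3\le(2|I|\,\ER V^4)^{1/2}$, we get $\ER V^4\le C|I|^2$. The average of $f$ over $I$ is $f_I=\frac{N}{(m-K)|I|}\ER(V\mid\FC_K)$. Hence
\begin{equation}\label{average}
\ER f_I^4\le C|I|^{-2}.
\end{equation}

The function $\rho_K$ is nondecreasing, because (\ref{park}) is preserved when $X_m$ is increased. So $\rho_K(y)$ lies between its averages over $(y-\bar y,y]$ and $[y,y+\bar y)$. By Proposition \ref{single}, the averages of $\rho$ over these intervals are $\rho(y)+O(\bar y^{-1/2})$. Now (\ref{average}) gives the first claim.

By (\ref{scales}), $B$ contributes $O(\log\Lambda)$ to the sum in the second claim. To treat $F$, note that the constraints (\ref{park}) with $t\ge m$ are vacuous. So $\rho_K$ is constant on the $s$ points of $[m,n]$, and $0\le\rho_K(n)-\rho_K(y)\le1/\varepsilon$. It follows that $\ER(f(n)-f(y))^2\le(\rho(n)-\rho(y))/\varepsilon$. If $F$ is nonempty, then
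\[
\sum_{y\in F}f(y)^2\le|F|f_F^2+\sum_{y\in F}(f(y)-f(n))^2.
\]
The expectation of the right side is $O(1)$ by (\ref{average}) and (\ref{flat}). The two consequences follow from (\ref{scales}) and H\"older's inequality.
\end{proof}

\subsection{Two coordinates}
The dependence between two coordinates is described by the kernel
\[
h(x,y)=\frac{P_2(x,y)}{\mu(x)\mu(y)}-1.
\]
It is bounded by (\ref{bounds}), and $\sum_xh(x,y)\mu(x)=0$. By Lemma \ref{neg}, as an operator on $L^2(\mu)$ it has spectrum in $[-1/(m-1),0]$. We write $\|h\|$ for its norm in $L^2(\mu^{\otimes2})$, and put $r(y)=\sum_xh(x,y)^2\mu(x)$.

Since $\rho_1(y)-\rho(y)=\rho(y)h(X_1,y)$, the lower bound in (\ref{linear}) gives $K\rho(y)^2r(y)\le\ER f(y)^2$. Thus
\begin{equation}\label{row}
\sum_xh(x,y)^2\le C\,\ER f(y)^2\le C/\bar y,
\end{equation}
and in particular
\begin{equation}\label{fourth}
\int h^4\,d\mu^{\otimes2}\le CN^{-2},\qquad\int r^2\,d\mu\le CN^{-3}.
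\end{equation}

For $0<u\le v$ define
\[
\kappa(u,v)=\kappa(v,u)=\frac2{\pi v}\,\psi\Big(\frac uv\Big),\qquad\psi(q)=\frac{1-\sqrt{1-q}}{\sqrt q}=\frac{\sqrt q}{1+\sqrt{1-q}}.
\]
The function $\psi$ increases from $0$ to $1$ on $[0,1]$ and is H\"older continuous with exponent $1/2$. Let $h^*(x,y)=-\kappa(\bar x,\bar y)$ on $R^2\cup L^2$, and let $h^*=0$ elsewhere.

\begin{theorem}\label{pair}
We have $\sum_{x,y}(h(x,y)-h^*(x,y))^2=O(\log\Lambda)$. As $\Lambda\to\infty$,
\[
\|h\|^2\sim16\gamma\Lambda/N^2.
\]
\end{theorem}

\begin{proof}
By (\ref{row}) and Lemma \ref{conditional}, the pairs outside $G^2$ contribute $O(\log\Lambda)$ to the sum. On $G^2$ we work with
\[
g(x,y)=m(m-1)P_2(x,y)-\lambda(x)\lambda(y)=\lambda(x)\lambda(y)\,\frac{(m-1)h(x,y)-1}m.
\]
By (\ref{row}), $\sum_xg(x,y)^2\le C/\bar y$. Since $\lambda=1+O(\Lambda^{-1/2})$ on $G$, we also have $\sum_{G^2}(g-h)^2=O(1)$. For the first claim it therefore suffices to show that $\sum_{G^2}(g-h^*)^2=O(1)$.

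Taking differences in (\ref{two}) gives two exact identities:
\begin{align}
g(x,y)-g(x,y-1)&=\alpha(y)\big(\lambda_{1,y}(x)-\lambda(x)\big)&&(x<y),\label{dy}\\
g(x,y)-g(x-1,y)&=\alpha(x)\big(\lambda_{s,N-x}(y-x)-\lambda(y)\big)&&(2\le x\le y,\ x<m).\label{dx}
\end{align}
Their continuous counterpart is
\[
\partial_t\kappa(u,t)=\frac{\phi_t(u)-\phi_\infty(u)}{\sqrt{2\pi}\,t^{3/2}}\qquad(t>u).
\]
This derivative is negative, and its absolute value decreases in $t$. Moreover $\kappa(u,v)-\kappa(u,v+1)\le Cv^{-3/2}$ for $u\le v$. So for integers $u\le v\le v_0$,
\begin{equation}\label{riemann}
\sum_{v<t\le v_0}\frac{\phi_t(u)-\phi_\infty(u)}{\sqrt{2\pi}\,t^{3/2}}=-\kappa(u,v)+O\big(v_0^{-1}+v^{-3/2}\big).
\end{equation}

\emph{Both points in $R$.} Let $x\le y$, and put $u=x$, $v=y$ and $v_0=\max R$. By (\ref{lambda}) and (\ref{good}), for $t>u$,
\[
\lambda(x)-\lambda_{1,t}(x)=\phi_t(u)-\phi_\infty(u)+O\big(\omega(x)+1/(t-u)\big).
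\]
Sum (\ref{dy}) over $v<t\le v_0$ and use (\ref{good}) and (\ref{riemann}). This gives
\begin{equation}\label{block}
g(x,y)=-\kappa(u,v)+g(x,v_0)+O\Big(\frac1{v_0}+\frac1{\Lambda v}+\frac{\omega(x)}{\sqrt v}+\frac{\log v}{v^{3/2}}\Big).
\end{equation}
The squares of $g(x,v_0)$, summed over $x,y\in R$, total at most $C|R|/v_0\le C$. The squares of the error term also total $O(1)$, since $\sum_G\omega^2=O(1/\Lambda)$ and $\sum1/v=O(\Lambda)$.

\emph{Both points in $L$.} Let $x\le y$, and put $u=\bar y$, $v=\bar x$, $x_0=\min L$ and $v_0=N-x_0$. By (\ref{dx}),
\[
g(x,y)-g(x_0,y)=\sum_{v\le t<v_0}\alpha(N-t)\big(\lambda_{s,t}(t-u)-\lambda(y)\big).
\]
Each term is $O(v^{-3/2})$, so at that cost we may sum over $v<t\le v_0$ instead. For these $t$, (\ref{lambda}) and (\ref{good}) give
\[
\lambda_{s,t}(t-u)-\lambda(y)=\phi_t(u)-\phi_\infty(u)+O\big(\omega(y)+1/(t-u)\big).
\]
Thus (\ref{block}) holds with $g(x_0,y)$ and $\omega(y)$ in place of $g(x,v_0)$ and $\omega(x)$. The squared errors again total $O(1)$.

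\emph{One point in each.} Let $x\in R$ and $y\in L$. For $t\in L$, (\ref{lambda}) gives $\lambda_{1,t}(x)-\lambda(x)=O(\omega(x))$. Summing (\ref{dy}) over $x_0<t\le y$ gives $g(x,y)=g(x,x_0)+O(\omega(x)\bar y^{-1/2})$. The squares of both terms total $O(1)$ as before. This proves the first claim.

The substitution $w=\sqrt{1-q}$ gives
\[
\int_0^1\psi(q)^2\,dq=\int_0^1\frac{2w(1-w)}{1+w}\,dw=3-4\log2.
\]
By monotonicity, $\sum_{u=u_0}^v\psi(u/v)^2=(3-4\log2)v+O(u_0)$ for $1\le u_0\le v$. Hence
\[
\sum_{x,y}h^*(x,y)^2=8\gamma\sum_{y\in G}\frac1{\bar y}+O(1)=16\gamma\Lambda+O(\log\Lambda).
\]
The second claim follows, because $\rho\le2$ everywhere and $\rho\to1$ uniformly on $G$.
\end{proof}

\subsection{Many coordinates}
We first show that pairs account for the leading term of the relative entropy.

\begin{theorem}\label{entropy}
For $1\le k\le m/2$,
\[
\KL(P_k\,\|\,\mu^{\otimes k})=\frac12\binom k2\|h\|^2+O\big(p+p^3\log(e/p)\,\Lambda\big).
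\]
\end{theorem}

\begin{proof}
Let $\theta(u)=u\log u-u+1$. By the chain rule,
\[
\KL(P_k\,\|\,\mu^{\otimes k})=\sum_{i=0}^{k-1}\sum_y\mu(y)\,\ER\,\theta\Big(\frac{\rho_i(y)}{\rho(y)}\Big).
\]
Uniformly in $u\ge0$ we have $\theta(u)=\frac12(u-1)^2+O(|u-1|^3)$. By Jensen's inequality and Lemma \ref{conditional}, the cubic terms total at most $Cp\sum_y\ER|f(y)|^3=O(p)$. For the quadratic terms, Proposition \ref{variance} gives
\[
\Var\rho_i(y)=i\rho(y)^2r(y)+O\big(p^2\log(e/p)\,\ER f(y)^2\big).
\]
Sum over $i$ and $y$, using $\int r\,d\mu=\|h\|^2$ and $\sum_y\ER f(y)^2=O(\Lambda)$.
\end{proof}

We now work along a sequence of triples $(k,m,n)$ in the \emph{critical window}
\begin{equation}\label{window}
\Lambda\to\infty,\qquad8\gamma p^2\Lambda\to\tau^2,\qquad0<\tau<\infty.
\end{equation}
Then $p\to0$, $k\to\infty$ and $\binom k2\|h\|^2\to\tau^2$. We need the following central limit theorem.

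\begin{theorem}[de Jong {\cite[Proposition 3.2]{dJ}}]\label{deJong}
Let $Y_1,\dots,Y_k$ be i.i.d.\ and let $w_{ij}=w(Y_i,Y_j)$, where $w$ is symmetric and $\ER(w_{12}\mid Y_1)=0$. Both $w$ and the law of $Y_1$ may vary as $k\to\infty$. Suppose that $\binom k2\ER w_{12}^2\to\tau^2>0$ and that
\[
k^2\,\ER w_{12}^4\to0,\qquad k^3\,\ER(w_{12}^2w_{13}^2)\to0,\qquad k^4\,\ER(w_{12}w_{23}w_{34}w_{41})\to0.
\]
Then $\sum_{i<j}w_{ij}$ converges in law to $\mathcal N(0,\tau^2)$.
\end{theorem}

\begin{lemma}\label{clt}
Assume (\ref{window}). Partition $[n]$ into cells, and let $w$ be obtained by averaging $h$ with respect to $\mu^{\otimes2}$ over each product of two cells. Suppose that $\|w-h\|=o(\|h\|)$, and let $W=\sum_{i<j\le k}w(X_i,X_j)$.
\begin{enumerate}
\item[(i)] Under $\mu^{\otimes k}$, $W$ converges in law to $\mathcal N(0,\tau^2)$.
\item[(ii)] If $\nu$ is a law on $[n]$ with $\nu/\mu\to1$ uniformly, then $\limsup\nu^{\otimes k}(W>a)\le1-\Phi(a/\tau)$ for every real $a$.
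\end{enumerate}
\end{lemma}

\begin{proof}
As an operator on $L^2(\mu)$, $w$ is a compression of $h$. So it is negative semidefinite with operator norm $O(1/m)$, and the same holds on $L^2(\nu)$. Put
\[
w_1(x)=\sum_yw(x,y)\nu(y),\qquad w_0=\int w_1\,d\nu,\qquad w^\circ(x,y)=w(x,y)-w_1(x)-w_1(y)+w_0.
\]
The operator bounds give $w_0\le0$ and $\int w_1^2\,d\nu\le C|w_0|/m\le C/m^2$. In particular $\binom k2\int(w^\circ)^2\,d\nu^{\otimes2}\to\tau^2$.

Apply Theorem \ref{deJong} to $w^\circ$ under $\nu$. The first two quantities there are $O(p^2)$ and $O(p^3)$, by (\ref{fourth}) and Jensen's inequality. The third is $k^4$ times the trace of the fourth power of the operator $w^\circ$. This operator is a compression of $w$, so the third quantity is at most $Ck^4m^{-2}\int(w^\circ)^2\,d\nu^{\otimes2}=O(p^2)$. Thus $W^\circ=\sum_{i<j}w^\circ(X_i,X_j)$ converges in law to $\mathcal N(0,\tau^2)$ under $\nu^{\otimes k}$. If $\nu=\mu$, then $W=W^\circ$, which proves (i).

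In general $W-W^\circ$ has mean $-\beta$, where $\beta=\binom k2|w_0|$, and variance at most $k^3\int w_1^2\,d\nu\le Cp\beta$. For fixed $c>0$, Chebyshev's inequality gives
\[
\nu^{\otimes k}(W-W^\circ>c)\le\frac{Cp\beta}{(\beta+c)^2}\le\frac{Cp}c\to0.
\]
This proves (ii).
\end{proof}

We can now describe the joint law of $k$ coordinates. Let $H=\sum_{i<j\le k}h(X_i,X_j)$.

\begin{theorem}\label{LAN}
Assume (\ref{window}). Under $\mu^{\otimes k}$, $H$ converges in law to $\mathcal N(0,\tau^2)$, and
\[
\frac{dP_k}{d\mu^{\otimes k}}-\exp\Big(H-\frac{\tau^2}2\Big)\to0\qquad\text{in probability}.
\]
\end{theorem}

\begin{proof}
The first statement is Lemma \ref{clt}(i) with singleton cells.

Under $P_k$ we have $\ER H=\binom k2\int h(1+h)\,d\mu^{\otimes2}=\binom k2\|h\|^2\to\tau^2$. Given $X_k=y$, the variables $h(X_i,y)$ with $i<k$ have mean $r(y)$ and second moment at most $Cr(y)$. Their covariances are nonpositive by Lemma \ref{neg}. By (\ref{poincare}) and (\ref{fourth}),
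\[
\Var H\le k\,\ER\Big(\sum_{i<k}h(X_i,X_k)\Big)^2\le Ck^2\|h\|^2+k^3\int r^2\,d\mu\le C\tau^2+o(1).
\]
So $c=\limsup\ER H^2$ is finite.

For fixed $a>0$, let $Q_a$ be the law with density $e^{\min(H,a)}/J_a$ with respect to $\mu^{\otimes k}$, where $J_a$ is the normalizing constant. By the first statement $J_a$ converges, and its limit increases to $e^{\tau^2/2}$ as $a\to\infty$. By Theorem \ref{entropy}, $\KL(P_k\,\|\,\mu^{\otimes k})\to\tau^2/2$. Since $\min(H,a)\ge H-H^2/a$,
\begin{align*}
\KL(P_k\,\|\,Q_a)&=\KL(P_k\,\|\,\mu^{\otimes k})-\ER\min(H,a)+\log J_a\\
&\le\frac{\tau^2}2-\tau^2+\frac ca+\frac{\tau^2}2+o(1)=\frac ca+o(1).
\end{align*}
By Pinsker's inequality, the densities of $P_k$ and $Q_a$ differ by at most $\sqrt{2c/a}+o(1)$ in $L^1(\mu^{\otimes k})$. Letting $a\to\infty$ completes the proof.
\end{proof}

\subsection{Comparison of ensembles}\label{ensembles}

\begin{proof}[Proof of Theorem \ref{main}]
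Formula (\ref{m4}) follows from Theorems \ref{pair} and \ref{entropy}.

For (\ref{m1}) and (\ref{m2}) it suffices to treat sequences along which $p^2\Lambda$ has a limit in $[0,\infty]$, and for (\ref{m3}) sequences along which $p\Lambda$ has one. All three distances are nondecreasing in $k$. So the limits $0$ and $\infty$ follow from the finite positive ones, by comparison with $k=\lfloor aN/\sqrt\Lambda\rfloor$ or $k=\lfloor aN/\Lambda\rfloor$ for fixed $a$.

\emph{Proof of (\ref{m1}).} Assume (\ref{window}), and let $\xi$ be standard normal. By Theorem \ref{LAN} and bounded convergence,
\[
\di(k)=\int\Big(1-\frac{dP_k}{d\mu^{\otimes k}}\Big)_+d\mu^{\otimes k}\to\ER\big(1-e^{\tau\xi-\tau^2/2}\big)_+=2\Phi(\tau/2)-1.
\]

\emph{Proof of (\ref{m2}).} Assume (\ref{window}). Since $\dm\le\di$, only a lower bound is needed. We construct one event that distinguishes $P_k$ from all i.i.d.\ laws at once.

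Let $\delta=\Lambda^{-1/10}$. For each $j\ge0$ with $\Lambda(1+\delta)^j\le N/\Lambda$, take as cells the set of integers in $[\Lambda(1+\delta)^j,\Lambda(1+\delta)^{j+1})$ and its image under $x\mapsto N-x$. The rest of $[n]$ forms one more cell. Summing a geometric series over the cells $I$ gives $\sum_I1/|I|\le C/(\delta^2\Lambda)$. Hence
\begin{equation}\label{cells}
\sum_I\frac1{\delta^2k\mu(I)}\le\frac C{p\delta^4\Lambda}\to0.
\end{equation}

On a product of two cells contained in $G$, the oscillation of $h^*$ is $O(\sqrt\delta/\max(\bar x,\bar y))$, by the H\"older continuity of $\psi$. At most four cells meet both $G$ and its complement, and their rows contribute $O(1)$ to $\sum(h^*)^2$. So some function constant on products of cells differs from $h^*$ by $O(\delta\Lambda)$ in sum of squares. The kernel $w$ of Lemma \ref{clt} is the best approximation to $h$ by such functions in $L^2(\mu^{\otimes2})$. By Theorem \ref{pair}, $\|w-h\|=o(\|h\|)$. In particular $W-H\to0$ in $L^2(\mu^{\otimes k})$.

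By Theorem \ref{LAN} and Le Cam's first and third lemmas \cite[Chapter 6]{vdV}, $P_k$ is contiguous to $\mu^{\otimes k}$, and under $P_k$ both $H$ and $W$ converge in law to $\mathcal N(\tau^2,\tau^2)$. Let $Y_I=\#\{i\le k:X_i\in I\}$, and define
\[
\mathcal A=\{W>\tau^2/2\}\cap\{|Y_I-k\mu(I)|\le\delta k\mu(I)\text{ for every cell }I\}.
\]
Under $P_k$ we have $\Var Y_I\le k\mu(I)$ by Lemma \ref{neg}. So (\ref{cells}) and Chebyshev's inequality give $P_k(\mathcal A)\to\Phi(\tau/2)$.

Now let $\nu$ be any law on $[n]$. If $|\nu(I)-\mu(I)|>2\delta\mu(I)$ for some cell $I$, then Chebyshev's inequality gives
\[
\nu^{\otimes k}(\mathcal A)\le\frac{4\nu(I)}{k(\nu(I)-\mu(I))^2}\le\frac C{\delta^2k\mu(I)},
\]
which tends to $0$ uniformly by (\ref{cells}). Otherwise, replace $\nu$ by the law with the same cell masses that is proportional to $\mu$ on each cell. This does not change the law of $W$, and now $|\nu/\mu-1|\le2\delta$, so Lemma \ref{clt}(ii) applies. Since $\nu$ may vary arbitrarily along the sequence,
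\[
\limsup\,\sup_\nu\nu^{\otimes k}(\mathcal A)\le1-\Phi(\tau/2).
\]
The same bound holds for mixtures. Hence $\liminf\dm(k)\ge2\Phi(\tau/2)-1$.

\emph{Proof of (\ref{m3}).} Here we argue as in \cite{Ko}. Let $p\Lambda\to a\in(0,\infty)$. Then $\di(k)\to0$ by (\ref{m1}), so we may replace $P_k$ by $\mu^{\otimes k}$. The function $\zeta=n\mu-1=\rho-1+O(1/N)$ has mean zero under $U$, and $1+\zeta$ is bounded away from $0$ and $\infty$. By Proposition \ref{single},
\[
k\int\zeta^2\,dU\to\sigma^2:=\frac{4a}\pi,\qquad k\int|\zeta|^3\,dU=O(p).
\]
By Taylor expansion and Lyapunov's theorem, the log likelihood ratio $\sum_{i\le k}\log(1+\zeta(X_i))$ converges in law to $\mathcal N(-\sigma^2/2,\sigma^2)$ under $U^{\otimes k}$. As in the proof of (\ref{m1}), $\du(k)\to2\Phi(\sigma/2)-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
Passing to subsequences and using Theorem \ref{main}, we may assume that $\Lambda$ is bounded and that $p$ converges. We must show that each distance tends to $0$ exactly when $p\to0$.

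By (\ref{bounds}), both $P_k$ and $\mu^{\otimes k}$ are within $k/s=pe^\Lambda$ of $U^{\otimes k}$. So all three distances tend to $0$ if $p\to0$.

Suppose instead that $p$ has a positive limit, and let $Y=\#\{i\le k:X_i=1\}$. By (\ref{park}) and (\ref{bounds}), $P_k(Y\ge2)=0$ and $P_k(Y\ge1)=k\mu(1)\ge p/e$. For $k\ge2$, the set $[k]$ contains two disjoint blocks of size $\lfloor k/2\rfloor$ and is covered by three such blocks. Hence every i.i.d.\ law $Q$ satisfies $Q(Y\ge2)\ge Q(Y\ge1)^2/9$, and by Jensen's inequality so does every mixture. It follows that $9\,\dm(k)\ge(p/e-\dm(k))_+^2$. Thus $\dm(k)$ stays bounded away from $0$, and so do the two larger distances.
\end{proof}

\end{document}
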